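\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\kk}{\Bbbk}
\newcommand{\A}{\mathcal{A}}

\title{On meromorphic solutions of the complex one-dimensional\\
Ginzburg--Landau equation in the resonant case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The meromorphic travelling waves of the cubic and quintic complex
Ginzburg--Landau equations are known when the ratio of the highest nonlinear
coefficient to the dispersion coefficient is not real. We find all of them when
this ratio is real, and we do so for a polynomial nonlinearity of any degree.
They form five explicit families. In this case the Laurent series can contain an
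arbitrary coefficient, and solutions need not have poles, so the usual finiteness
argument does not apply. We replace it by a construction of valuations, which
also makes the residue theorem usable in the presence of resonances. For the
quintic equation the list contains a bounded periodic wave with a nonlinear phase
and a sporadic wave whose coefficients involve $\sqrt{10}$. Bounded elliptic
waves with a nonlinear phase exist in every degree from the septic one on.
\end{abstract}

\section{Introduction}

Exact travelling waves of the quintic complex Ginzburg--Landau equation (CGLE5)
\begin{equation}\label{cgl5}
\ii\A_t+p\A_{xx}+q|\A|^2\A+r|\A|^4\A-\ii\gamma\A=0,\qquad p,q,r\in\C,\quad
\gamma\in\mathbb R,
\end{equation}
and of the cubic one (CGLE3, $r=0$) were first obtained by postulating a relation
between the phase and the amplitude, or by truncating a singular expansion
\cite{vSH,MCC,AAS}. Later methods work with the Laurent series of $M=|\A|^2$ and
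aim at complete lists. Musette and Conte \cite{MC} used these series to build
first order subequations. Hone \cite{Hone} combined them with the residue theorem
to exclude elliptic solutions. Vernov \cite{Vernov} joined the two ideas and found
the first elliptic wave of the CGLE5, which Conte and Ng \cite{CN1} extended to
nonzero velocity.

Conte and Ng \cite{CN2} also proved that every meromorphic $M$ is elliptic or
degenerate elliptic. The strongest result that we know is due to Conte, Musette,
Ng and Wu \cite{CMNW1,CMNW2}: the two equations have exactly eleven travelling
waves with meromorphic $M$.

The results of \cite{Vernov,CN1,CN2,CMNW1,CMNW2} assume that $r/p$ is not real
(for the CGLE3, that $q/p$ is not real). If the ratio is real, the Laurent series
acquire resonances, that is, arbitrary coefficients. The extension of the residue
method to series with resonances is posed as a problem at the end of
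\cite{Vernov}. The omitted case is not just the conservative one. For every real
$\chi$ the subcritical equation
\begin{equation}\label{example}
\A_t=\A_{xx}+(1-6\ii\chi)\A+(4\chi^2+8\ii\chi)|\A|^2\A-4\chi^2|\A|^4\A
\end{equation}
belongs to it and has the solution $\A=\cos x\,\exp(\ii\chi\cos^2x)$. None of the
eleven waves is both periodic and bounded.

The aim of this paper is to settle the omitted case, for all polynomial
nonlinearities at once. The result is Theorem~\ref{main}. Together with
\cite{CMNW2} it completes the classification of meromorphic waves of the CGLE3 and
the CGLE5. Its consequences for elliptic and bounded waves are drawn in Section~5.

\section{The Laurent series method in the presence of resonances}

Let $W$ denote the class consisting of the elliptic functions, the rational
functions of one exponential $\ee^{k\xi}$, and the rational functions of $\xi$.
The usual way to show that a meromorphic solution lies in $W$ is due to Eremenko
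\cite{Eremenko}. A dominant term in the equation forces a transcendental solution
to have infinitely many poles. If there are only finitely many Laurent series, two
of these poles have the same expansion, and the solution is periodic. The number
of series also bounds the number of poles per period, so the search is finite.

Both steps fail in our case. The solution of (\ref{example}) has an entire
intensity, and at a pole there can be a continuum of Laurent series. We proceed as
follows.
\begin{enumerate}
\item We describe by valuations the regions where $M$ is large although it has no
pole nearby. At most two such valuations exist.
\item We find a differential polynomial $\Phi$ that vanishes at every resonant
pole, whatever the value of the arbitrary coefficient.
\item We multiply by powers of $\Phi$ and count dimensions. This gives $M\in W$.
\item We apply the residue theorem to differentials containing $\Phi$. The
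arbitrary coefficients do not enter, and the number of poles is determined.
\end{enumerate}
Auxiliary functions built from the first terms of a local series are a known way
around resonances; see Halburd and Wang \cite{HW}. The dimension count is the
auxiliary polynomial argument of transcendence theory. Valuations obtained as
limits of ratios of logarithms are familiar from \cite{MS}.

\section{Properties of meromorphic functions}

We use the Nevanlinna functions $m(r,\varphi)$ and $T(r,\varphi)$, and the
following classical facts.
\begin{itemize}
\item $T(r,1/\varphi)=T(r,\varphi)+O(1)$. A transcendental $\varphi$ satisfies
$\log r=o(T(r,\varphi))$ \cite{Hayman}.
\item Outside a set of $r$ of finite measure,
$m(r,\varphi'/\varphi)=O(\log^+T(r,\varphi)+\log r)$ \cite{Hayman}.
\item If $\varphi$ is meromorphic in $\C$ and $\varphi,\varphi'$ are algebraically
dependent, then $\varphi\in W$ (the Briot--Bouquet theorem; see \cite[\S1]{ENZ}).
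\item The residues of a meromorphic differential on a compact Riemann surface add
up to zero.
\end{itemize}

A \emph{valuation} on a field $K$ of meromorphic functions is a map
$v:K\setminus\{0\}\to\mathbb R$ that vanishes on constants and satisfies
$v(\varphi_1\varphi_2)=v(\varphi_1)+v(\varphi_2)$ and
$v(\varphi_1+\varphi_2)\ge\min(v(\varphi_1),v(\varphi_2))$. We put $v(0)=\infty$.

\begin{lemma}\label{val}
Let $M$ be transcendental meromorphic, and let $K$ be a countable field of
meromorphic functions closed under differentiation. Suppose that each
$\varphi\in K$ satisfies $T(r,\varphi)=O(T(r,M))$ outside a set of finite measure.
Then there is a set $\mathcal E$ of finite measure such that for each nonzero
$H\in K$ at least one of the following holds:
\begin{enumerate}
\item[(a)] $m(r,H)=o(T(r,M))$ as $r\to\infty$, $r\notin\mathcal E$;
\item[(b)] there is a valuation with $v(H)<0$ and $v(\varphi')\ge v(\varphi)$ for
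all $\varphi\in K$.
\end{enumerate}
\end{lemma}

\begin{proof}
List the nonzero elements of $K$ as $\varphi_1,\varphi_2,\dots$. Outside a set of
finite measure depending on $i$ we have $T(r,\varphi_i)=O(T(r,M))$ and
$m(r,\varphi_i'/\varphi_i)=o(T(r,M))$. Let $\mathcal E$ be the union of tails of
these sets, the $i$-th tail having measure at most $2^{-i}$.

If (a) fails, then $m(r_j,H)\ge\epsilon T(r_j,M)$ for some $\epsilon>0$ and some
sequence $r_j\to\infty$ outside $\mathcal E$. On the circle $|\xi|=r_j$ consider the
probability measure $\log^+|H|\,\dd\theta/(2\pi m(r_j,H))$ and the functions
\[
X_i=\frac{\bigl|\log|\varphi_i|\bigr|}{\log|H|},\qquad
Y_i=\frac{\log^+|\varphi_i'/\varphi_i|}{\log|H|},\qquad Z=\frac1{\log|H|}.
\]
The mean of $X_i$ is at most $(m(r_j,\varphi_i)+m(r_j,1/\varphi_i))/m(r_j,H)$, so it
is bounded by a constant $C_i$ independent of $j$. The mean $\eta_{ij}$ of $Y_i$ tends
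to zero as $j\to\infty$. The mean of $Z$ is at most $1/m(r_j,H)$. By Markov's
inequality the circle contains a point $\xi_j$, not a zero or pole of any
$\varphi_i$, at which $|H|>1$ and
\[
X_i\le2^{i+2}C_i,\qquad Y_i\le2^{i+2}\eta_{ij}\quad(i\ge1),\qquad Z\le4/m(r_j,H).
\]
Along a diagonal subsequence all the limits
$v(\varphi_i)=-\lim\log|\varphi_i(\xi_j)|/\log|H(\xi_j)|$ exist. Since
$|H(\xi_j)|\to\infty$, they define a valuation, and $v(H)=-1$. The bound on $Y_i$
gives $v(\varphi_i'/\varphi_i)\ge0$.
\end{proof}

\section{Construction of meromorphic solutions}

\subsection{The equation and its waves}

Consider
\begin{equation}\label{pde}
\ii\A_t+p\A_{xx}+\mathcal N(|\A|^2)\A=0,
\end{equation}
where $p\ne0$ and $\mathcal N$ is a complex polynomial of degree $n\ge1$. The CGLE3
and the CGLE5 correspond to $n=1$ and $n=2$. For real $c$ and $\omega$ write
$c/p=\kappa_0-\ii\kappa$ with real $\kappa_0,\kappa$, and put
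\[
\A=a(\xi)\,\ee^{\ii(\kappa_0\xi/2-\omega t)},\qquad \xi=x-ct,\qquad
a=\sqrt M\,\ee^{\ii\phi}.
\]
Then $a''-\kappa a'+(f(M)+\ii g(M))a=0$, where the real polynomials $f$ and $g$ are
defined by
\[
f+\ii g=(\mathcal N+\omega)/p+\kappa_0^2/4-\ii\kappa\kappa_0/2 .
\]
Every triple $(\kappa,f,g)$ occurs, for instance with $p=-\ii$ and $c=-\kappa$. With
$\psi=\phi'$ and $L=M'/M$ we obtain
\begin{gather}
\psi^2=f(M)+S,\qquad S=\tfrac12L'+\tfrac14L^2-\tfrac12\kappa L,\label{e1}\\
\psi'+(L-\kappa)\psi+g(M)=0.\label{e2}
\end{gather}
In terms of $J=M\psi$ the same system reads
\begin{gather}
J^2=G+M^2f(M),\qquad G=\tfrac12MM''-\tfrac14M'^2-\tfrac12\kappa MM',\label{e3}\\
J'-\kappa J+Mg(M)=0.\label{e4}
\end{gather}
We assume throughout that the leading coefficient $f_n$ of $\mathcal N/p$ is real,
that is,
\begin{equation}\label{H}
\deg g<\deg f=n\qquad(\deg0=-\infty).
\end{equation}

A \emph{meromorphic wave} is a real solution of (\ref{e1}), (\ref{e2}) on an
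interval $I$ such that $M$ is positive, is not constant, and extends meromorphically
to $\C$. Then $J$ extends too. Indeed, if $g=0$ then $J=j\ee^{\kappa\xi}$ with a
constant $j$. Otherwise
\begin{equation}\label{Jform}
J=\frac{2\kappa J^2-(J^2)'}{2Mg(M)},
\end{equation}
with $J^2$ given by (\ref{e3}). By (\ref{e3}), $J$ has poles only at poles of $M$.
Below, a subscript $M$ denotes $\dd/\dd M$.

\begin{theorem}\label{main}
Under condition (\ref{H}), every meromorphic wave belongs, on a subinterval of $I$,
to one of the following families. All constants and polynomials are real, and the
signs $\pm,\mp$ are correlated.
\begin{enumerate}
\item[\rm I.] $L=l_0+l_1M$ and $\psi=\Psi(M)$ with a polynomial $\Psi$. Here
\[
f=\Psi^2-\tfrac12l_1ML-\tfrac14L^2+\tfrac12\kappa L,\qquad g=\kappa\Psi-L(M\Psi)_M .
\]
\item[\rm II.] $\kappa=0$, $M'=D(M)Y$, $\psi=\Psi(M)Y$ and $Y^2=R(M)$. The polynomial
$R$ is nonconstant and squarefree, $D$ and $\Psi$ are polynomials, and $\Pi=D^2R$
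satisfies $\deg\Pi\le4$ and $\Pi(0)=0$. Here
\[
f=\Psi^2R-\frac{M\Pi_M-\Pi}{4M^2},\qquad
g=-\frac DM\Bigl((M\Psi)_MR+\tfrac12M\Psi R_M\Bigr).
\]
\item[\rm III.] Any solution in the cases where $n\le2$, $g=0$, and either $\kappa=0$
or $f=(n+1)\theta^2+f_nM^n$ with $\theta=\kappa/(n+2)$.
\item[\rm IV.] $n$ is odd, $\kappa=(n+2)q_1\ne0$, and $X'=q_0+q_1X+q_2X^2$, where
$q_0=0$ unless $n=1$, and $q_2=0$ unless $n=3$. Either
\[
M=\mu(1+X^2),\qquad J=\pm\mu\,(q_1X^{n+2}-q_0-q_2),\qquad\mu>0,
\]
and then, with $y=M/\mu-1$,
\[
f=q_1^2\,\frac{y^{n+2}+(n+1)y^2+ny}{(1+y)^2}+q_2^2(1-2y),\qquad
g=\mp q_1\bigl(3q_0+5q_2(y^2-y+1)\bigr);
\]
or $q_0=q_2=0$, $M=X^2$, $J=bX^{n+2}$ with $b\ne0$, and then
$f=(n+1)q_1^2+b^2M^n$, $g=0$.
\item[\rm V.] $n=2$, $\kappa=0$, and for some nonzero $\Omega$ and $\mu$
\begin{gather*}
X'^2=\Omega\bigl(X^2+\tfrac23b_0(1-\rho_0)X-\rho_0^2\bigr),\\
M=\mu\Bigl(X+b_0+\frac{\rho_0}X\Bigr),\qquad
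J=\pm\frac{\sqrt3}2\,\mu X'\Bigl(X+b_0+\frac2X\Bigr),
\end{gather*}
where $\rho_0=(2+\sqrt{10})/3$ and $b_0=(4\sqrt{10}-6)^{1/2}$. With
$\beta_0=b_0(1+\rho_0/2)$,
\[
f=\Omega\Bigl(\frac{11}4-\beta_0\frac M\mu+\frac34\frac{M^2}{\mu^2}\Bigr),\qquad
g=\mp\sqrt3\,\Omega\Bigl(\frac M\mu-\beta_0\Bigr).
\]
\end{enumerate}
Conversely, in each family a nonconstant $M$ is meromorphic in $\C$, the stated $f$
and $g$ are polynomials, and the system is satisfied.
\end{theorem}

In families I and II, condition (\ref{H}) is a further restriction on the degrees.
The families are not disjoint.

The converse for I, II and IV follows by substitution in (\ref{e3}), (\ref{e4}). For
V it is verified in Section~\ref{sporadic}. In family III we have
$J=j\ee^{\kappa\xi}$. If $\kappa=0$, then (\ref{e3}) integrates to
$M'^2=-4j^2+4hM-4M\int_0^Mf$, a polynomial of degree $n+2\le4$. If $\kappa\ne0$, the
substitution
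\begin{equation}\label{expell}
M=\ee^{2\theta\xi}\,w\bigl(\ee^{n\theta\xi}/(n\theta)\bigr)
\end{equation}
gives for $w$ equation (\ref{e3}) with $\kappa=0$, $J=j$ and $f=f_nw^n$. So $w\in W$
and $M$ is meromorphic. The rest of this section proves that the list is complete.

\subsection{The Laurent series solutions}

Put $\ell=\max(0,\deg g-n/2)$. By (\ref{H}), $2\ell<n$.

\begin{lemma}\label{poles}
Let $M$ have a pole of order $\nu$. Then either $n\ge3$ and $\ell=1/\nu$, or
$n\nu=2$ and $\psi$ is holomorphic at this point.
\end{lemma}

\begin{proof}
Place the pole at $\xi=0$. Then $L\sim-\nu/\xi$, and $S$ has a pole of order exactly
two. If $\psi$ has a pole of order $\nu'$, then $\psi'+(L-\kappa)\psi$ has one of order
$\nu'+1$, and (\ref{e2}) gives $\nu\deg g=\nu'+1\ge2$.

If $n\nu>2$, then $\nu'=n\nu/2$ by (\ref{e1}). Hence $\deg g=n/2+1/\nu$, and (\ref{H})
forces $n\ge3$. If $n\nu\le2$, then $\nu\deg g<2$, so $\psi$ is holomorphic. The double
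pole of $S$ must then cancel against $f(M)$, so $n\nu=2$.
\end{proof}

We call poles of the second kind \emph{resonant}. They occur only for $n\le2$.

Let $\kk\subseteq\C$ be an algebraically closed field containing $\kappa$ and the
coefficients of $f$ and $g$. The field $K=\kk(M,M',J)$ is closed under
differentiation. Call a valuation on $K$ \emph{nonresonant} if
\begin{equation}\label{nonres}
v(M)=-1,\qquad v(\varphi')\ge v(\varphi)-\ell\quad\text{for all }\varphi\in K.
\end{equation}
At a pole of the first kind, the order of vanishing divided by $\nu$ is such a
valuation. Put $z=1/M$ for even $n$ and $z=M^{-1/2}$ for odd $n$.

\begin{lemma}\label{series}
There are at most two nonresonant valuations, and at most one if $n$ is odd. The
completion of $K$ with respect to such a valuation is $\kk((z))$. In it
\begin{equation}\label{lead}
\psi=\lambda M^{n/2}(1+O(z)),\qquad
L=\frac2{n+2}\Bigl(\kappa-\frac{g(M)}{\lambda M^{n/2}}\Bigr)+o(M^\ell),\qquad
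\lambda^2=f_n,
\end{equation}
and $\lambda$ determines both series completely.
\end{lemma}

\begin{proof}
By (\ref{nonres}) the derivation extends continuously to the completion $\hat K$,
with the same inequality. We have $v(L)\ge-\ell$ and $v(S)\ge-2\ell>-n$. Thus
$\psi^2=f_nM^n(1+\epsilon)$ with $v(\epsilon)>0$. The binomial series gives a square
root of $1+\epsilon$ in $\hat K$. Hence $z\in\hat K$ and $\kk((z))\subseteq\hat K$. On
$\kk((z))$ the derivation acts as $LM\,\dd/\dd M$.

Differentiate (\ref{e1}) and compare with (\ref{e2}) multiplied by $2\psi$. For one of
the two values of $\lambda$ we get
\begin{equation}\label{fix}
L=\frac{2\kappa f-2g\psi-S'-2(L-\kappa)S}{2f+Mf_M},\qquad
\psi=\lambda M^{n/2}\Bigl(\frac{f+S}{f_nM^n}\Bigr)^{1/2}.
\end{equation}
Let $\Lambda\in\kk((z))$ satisfy $v(\Lambda)\ge-\ell$. Define $\mathcal T\Lambda$ as the
right-hand side of the first formula, with $L$ replaced by $\Lambda$ and each
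derivative by $\Lambda M\,\dd/\dd M$, in $S$ and $\psi$ as well. Then
$v(\mathcal T\Lambda)\ge-\ell$.

Suppose that $\Lambda$ is changed by a series of valuation at least $d$. The
resulting changes have valuation at least $d-\ell$ in $S$, at least $d-2\ell$ in $S'$
and $(L-\kappa)S$, and at least $d-\ell+n/2$ in $\psi$. Since $\deg g\le n/2+\ell$, the
change in $\mathcal T\Lambda$ has valuation at least $d+n-2\ell$. So $\mathcal T$ is a
contraction. It has a unique fixed point $\Lambda_\lambda$, which does not depend
on $v$.

The same estimates compare $\Lambda$ with the actual function $L$, because
\[
\varphi'-\Lambda M\tilde\varphi_M=(\varphi-\tilde\varphi)'+(L-\Lambda)M\tilde\varphi_M
\qquad(\varphi\in\hat K,\ \tilde\varphi\in\kk((z))).
\]
They give $v(L-\Lambda_\lambda)\ge v(L-\Lambda_\lambda)+n-2\ell$, so
$L=\Lambda_\lambda$. Thus $K=\kk(M,L,\psi)$ embeds in $\kk((z))$, and $\lambda$
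determines $v$. For odd $n$ the change $z\to-z$ reverses $\lambda$, and
$v(\psi)=-n/2$ shows that half-integer values do occur. The leading terms of
(\ref{fix}) give (\ref{lead}).
\end{proof}

\subsection{Reduction to an algebraic curve}

\begin{lemma}\label{alg}
Suppose that some $\Phi\in\C[M,M',J]$, $\Phi\not\equiv0$, vanishes at every resonant
pole. Then $M\in W$.
\end{lemma}

If there are no resonant poles, one can take $\Phi=1$.

\begin{proof}
Assume that $M\notin W$. Then $M$ is transcendental, and $M,M'$ are algebraically
independent. Take $\kk$ countable and containing the coefficients of $\Phi$. By
(\ref{e3}) and the facts of Section~3, Lemma~\ref{val} applies to $K$.

Consider the functions $H=\Phi^{3d+2}Q(M,M')$, where $Q$ is a polynomial over $\kk$ of
degree at most $d$. They form a space of dimension $(d+1)(d+2)/2$. At a resonant pole
$M$ has a pole of order at most two and $M'$ one of order at most three, so $H$ and
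$HM$ are holomorphic there. For a nonresonant valuation, $v(H)\ge-Cd$ with a constant
$C$. By Lemma~\ref{series}, requiring $v(H)\ge1$ for all nonresonant $v$ imposes
$O(d)$ linear conditions. For large $d$ some $H\not\equiv0$ satisfies them. Both $H$
and $HM$ are then entire.

Suppose that alternative (b) of Lemma~\ref{val} holds for $H$ or for $HM$, with a
valuation $v$. If $v(M)\ge0$, then $M'$, $M''$ and, by (\ref{e3}), $J$ have nonnegative
valuation, and so do $H$ and $HM$. Therefore $v(M)<0$, and a multiple of $v$ is
nonresonant. This contradicts the choice of $H$.

So (a) holds for both functions. As they are entire,
$T(r,M)\le T(r,H)+T(r,HM)+O(1)=o(T(r,M))$ outside $\mathcal E$, which is impossible.
\end{proof}

Suppose now that $M\in W$. Then $M''\in\C(M,M')$. If $g\ne0$, then $J\in\C(M,M')$ by
(\ref{Jform}). If $g=0$, then $J^2=j^2\ee^{2\kappa\xi}$ lies in $\C(M,M')$. In either
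case $M$ and $J$ are both elliptic with a common lattice, or both rational in one
exponential, or both rational.

Let $\mathcal P$ be their group of common periods, and let $\Gamma$ be the
compactification of $\C/\mathcal P$. It is a torus, a sphere with coordinate
$t=\ee^{k\xi}$, or a sphere with coordinate $\xi$. We call the added points
\emph{ends}. We shall use the following properties.
\begin{itemize}
\item By uniqueness for the system (\ref{e3}), (\ref{e4}), two points at which
$(M,M',J)$ takes the same finite value with $M\ne0$ differ by a period. Hence $M$,
$M'$ and $J$ generate the function field of $\Gamma$.
\item Complex conjugation acts on $\Gamma$, and $\dd/\dd\xi$ is a holomorphic vector
field that vanishes at the ends. So $L$ is finite at the ends, and $M'$ and $J$ are
finite wherever $M$ is.
\item An end at which $M=\infty$ defines a nonresonant valuation, with $\kk=\C$. By
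(\ref{lead}) this can happen only if $\ell=0$.
\item By Lemma~\ref{series}, the poles of $M$ on $\Gamma$ other than the resonant ones
are at most two simple poles if $n$ is even, and at most one double pole if $n$ is
odd.
\end{itemize}
We write $\deg M$ for the degree of $M$ on $\Gamma$.

\begin{lemma}\label{low}
If $\deg M=1$, the wave is in family {\rm I}. If $\deg M=2$, $M'^2\in\C(M)$ and
$M'\notin\C(M)$, the wave is in family {\rm II} or {\rm III}.
\end{lemma}

\begin{proof}
The derivative $(1/M)'$ is finite at the poles of $M$, so $M'=O(M^2)$ there. If
$\deg M=1$, then $M'$ and $J$ are real polynomials in $M$, the first of degree at most
two. At $M=0$ equation (\ref{e3}) gives $J^2+M'^2/4=0$. Both polynomials therefore
vanish at $0$, and we obtain family I.

In the second case $M'^2=\Pi(M)$ is a real polynomial of degree at most four. Write
$\Pi=D^2R$ with real $D$ and real squarefree $R$, and put $Y=M'/D$. Since $J$ is finite
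wherever $M$ is, $J=A+BY$ with real polynomials $A(M)$ and $B(M)$. The parts of
(\ref{e3}) and (\ref{e4}) that are odd in $Y$ are
\[
4AB=-\kappa MD,\qquad DA_M=\kappa B.
\]
They imply $(A^2)_M=-\kappa^2M/2$. For a real polynomial $A$ this forces $\kappa=0$.
Then $A$ is constant and $AB=0$.

If $B=0$, then $g=0$ by (\ref{e4}) and $n\le2$ by (\ref{e3}), so the wave is in family
III. If $A=0$, then (\ref{e3}) becomes
\[
B^2R+\tfrac14(\Pi-M\Pi_M)=M^2f .
\]
The constant term gives $R(0)\bigl(B(0)^2+D(0)^2/4\bigr)=0$. If $R(0)\ne0$, then
$B(0)=D(0)=0$. If $R(0)=0$, the linear term gives $B(0)^2R_M(0)=0$, and $R_M(0)\ne0$.
In both cases $\Pi(0)=0$ and $\Psi=B/M$ is a polynomial. This is family II.
\end{proof}

\subsection{Waves without resonant poles}

Here $M\in W$ by Lemma~\ref{alg}, and $\deg M\le2$. By Lemma~\ref{low} we may assume
that $\deg M=2$.

Let $n$ be even. Then $M$ has two simple poles on $\Gamma$, with opposite values of
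$\lambda$. If $\ell=0$, both are ends, and $M=c_1t+c_0+c_{-1}/t$. If $\ell>0$, neither
is an end, and their residues are opposite by (\ref{lead}). Then
\[
M=c_0+c_1\bigl(\zeta(\xi-\xi_1)-\zeta(\xi-\xi_2)\bigr),
\]
where $\zeta$ is the Weierstrass function or its odd degeneration
$\frac k2\coth\frac{k\xi}2$ or $1/\xi$. In both cases $M$ is even about some point of
$\C$. The reflection in this point preserves $M$ and reverses $M'$, so
Lemma~\ref{low} applies.

Let $n$ be odd. Then $M$ has one double pole. If $\Gamma$ is a torus, then
$M=c_0+c_1\wp(\xi-\xi_1)$ and Lemma~\ref{low} applies again. If $\Gamma$ is a sphere,
the finite critical value of $M$ is unique and hence real. So $\Gamma$ has a
coordinate $X$, real on a subinterval of $I$, such that
\[
M=\varepsilon(X^2+\eta),\qquad X'=q_0+q_1X+q_2X^2,\qquad\varepsilon=\pm1,
\]
with real $\eta$ and $q_i$. By (\ref{lead}), $J$ is a real polynomial in $X$ of degree
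$n+2$. If $n=1$, the pole of $M$ is an end, so $q_2=0$. If $q_1=0$, then $M'$ is odd in
$X$ and Lemma~\ref{low} applies.

Assume that $q_1\ne0$, and split $J=A+B$ into its even part $A$ and its odd part $B$.
We have $G=\eta X'^2+(X^3+\eta X)(X''-\kappa X')$, so the odd part of (\ref{e3}) is
\begin{equation}\label{odd}
2AB=(X^3+\eta X)\bigl((q_1-\kappa)q_0+(3q_1-\kappa)q_2X^2\bigr)
+2\eta q_1X(q_0+q_2X^2).
\end{equation}
The right-hand side has degree at most $5$, and at most $3$ if $n=1$. Since
$\deg B=n+2$, the polynomial $A$ is constant. The odd part of (\ref{e4}) is now
$q_1XB_X=\kappa B$. Hence $B=bX^{n+2}$ with $b\ne0$, and $\kappa=(n+2)q_1$. Equation
(\ref{odd}) becomes
\[
2AbX^{n+2}=q_1\bigl[(1-n)q_2X^5+((3-n)\eta q_2-(n+1)q_0)X^3+(1-n)\eta q_0X\bigr].
\]
It follows that $q_0=0$ unless $n=1$, that $q_2=0$ unless $n=3$, and that
$Ab=-q_1(q_0+q_2)$.

By (\ref{e3}), $J^2+M'^2/4$ vanishes at $X^2=-\eta$. Its even part there equals
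\[
(q_1^2-b^2\eta^n)\bigl(\eta^2+(q_0+q_2)^2/b^2\bigr).
\]
If the second factor vanishes, then $\eta=q_0=q_2=0$. If the first one vanishes, then
$\eta>0$. In both cases $M>0$ forces $\varepsilon=1$. The first case is the second
alternative in family IV. In the other case we replace $X$ by $\sqrt\eta\,X$ and
obtain the first alternative, with $\mu=\eta$.

This proves Theorem~\ref{main} for waves without resonant poles, and in particular
for all $n\ge3$.

\subsection{Waves with resonant poles}

\paragraph{The cubic equation.}
Let $f=\alpha+\beta M$ and $g=g_0$, and place a resonant pole at $\xi=0$. The function
$u=(-\beta M/2)^{1/2}=\xi^{-1}+u_0+u_1\xi+u_2\xi^2+\dots$ satisfies
\[
u''-\kappa u'+(\alpha-\psi^2)u=2u^3 .
\]
The order $\xi^{-2}$ gives $u_0=\kappa/6$. The orders $\xi^{-1}$, $\xi^0$, $\xi^1$ of
(\ref{e2}) then give $\psi=g_0\xi+O(\xi^2)$ and $\kappa g_0=0$. The same orders of the
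equation for $u$ give
\[
u_1=\frac\alpha6-\frac{\kappa^2}{36},\qquad
u_2=\frac\kappa{12}\Bigl(\frac{2\kappa^2}9-\alpha\Bigr),\qquad 4\kappa u_2+g_0^2=0.
\]
Hence $g_0=0$, and either $\kappa=0$ or $\alpha=2\kappa^2/9$. The wave is in family III.

\paragraph{The quintic equation.}
Let $f=\alpha+\beta M+f_2M^2$ and $g=\delta M+g_0$. A resonant pole is simple, so $1/M$
is a local coordinate there, and
\[
M'=-sM^2+P_1M+P_0+O(M^{-1}),\qquad J=J_1M+J_0+J_{-1}M^{-1}+O(M^{-2}).
\]
The residue of $M$ is $1/s$. The coefficients of $M^4,\dots,M$ in (\ref{e3}) and of
$M^2,M,1$ in (\ref{e4}) give
\begin{equation}\label{res}
\begin{gathered}
s^2=-\tfrac43f_2,\qquad P_1=\frac\beta s+\frac\kappa2,\qquad
2sP_0=P_1^2-2\kappa P_1-\frac{4\delta^2}{s^2}+4\alpha,\qquad
\kappa P_0=-\frac{4\delta J_0}s,\\
J_1=\frac\delta s,\qquad g_0=\frac\delta s\Bigl(\frac\kappa2-\frac\beta s\Bigr),\qquad
sJ_{-1}=\kappa J_0-\frac{\delta P_0}s .
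\end{gathered}
\end{equation}
The coefficient of $M^{-1}$ in $M'$ is not determined; this is the resonance. There
are three cases.
\begin{enumerate}
\item[(i)] $\delta=0$. Then $g=0$ and $\kappa P_0=0$. If $\kappa=0$, the wave is in
family III. If $\kappa\ne0$, then $\kappa\beta/s=4\alpha+\beta^2/s^2-3\kappa^2/4$. For
$\beta=0$ this again gives family III. We are left with $\kappa\beta\ne0$. Then $s$ is
real and is the same at all poles. Put $\Phi=M'+sM^2-P_1M$.
\item[(ii)] $\delta\kappa\ne0$. The formula for $g_0$ shows that $s$ is real and is the
same at all poles. Then $P_0$ and $J_0$ are also the same at all poles. Put
$\Phi=J-\delta M/s-J_0$.
\item[(iii)] $\delta\ne0$, $\kappa=0$. Then $g=\delta(M-\beta/s^2)$ and $J_0=0$. Both
signs of $s$ are possible, but $sP_0$ depends only on $s^2$. Put
$\Phi=J^2-\delta^2M^2/s^2+2\delta^2(sP_0)/s^4$.
\end{enumerate}
In each case $\Phi$ vanishes at all poles of $M$ in $\C$.

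Suppose that $\Phi\equiv0$. In case (i), $M'$ and $J^2$ are polynomials in $M$. Since
$J=j\ee^{\kappa\xi}$ is entire and $M$ has a pole, $J=0$. In case (ii), $J$ is linear
in $M$, and $M'$ is a polynomial in $M$ by (\ref{e4}). In case (iii), $J^2$ is a
polynomial in $M$, and (\ref{e4}) gives $\delta M'=(\beta-s^2M)J$. In all three cases
$M\in W$ and Lemma~\ref{low} applies.

Suppose that $\Phi\not\equiv0$. Then $M\in W$ by Lemma~\ref{alg}. The function $\Phi$
has a zero on $\Gamma$, so it also has a pole. This pole must be an end at which
$M=\infty$. There $M$ has a simple pole, and by (\ref{lead})
\[
\psi/M\to\lambda,\qquad L\to k=\tfrac12(\kappa-\delta/\lambda),\qquad\lambda^2=f_2 .
\]
If $k\ne0$, it follows that $\mathcal P=(2\pi\ii/k)\mathbb Z$ and that this end is
$t=\infty$, where $t=\ee^{k\xi}$. Since $\mathcal P$ is invariant under conjugation,
$k$ is real or purely imaginary. Conjugation fixes the two ends if $k$ is real and
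interchanges them otherwise.

In cases (i) and (ii), $s$ is real. Hence $f_2<0$, $\lambda$ is purely imaginary, and
$\operatorname{Re}k=\kappa/2\ne0$. So $k$ is real and conjugation fixes the end. But
then $\lambda=\lim\psi/M$ is real, a contradiction. Only case (iii) remains, and there
$k=-\delta/(2\lambda)\ne0$.

\subsection{The residue theorem and the sporadic wave}\label{sporadic}

Fix a sign of $s$ and replace $(\xi,M,J)$ by $(k\xi,\ sM/k,\ sJ/k^2)$. The number
$s^2/k^2=-16f_2^2/(3\delta^2)$ is negative, so the new $M$ is purely imaginary on the
image of $I$. Keeping the same letters for the new coefficients, we have
\begin{equation}\label{norm}
f=\alpha+\beta M-\tfrac34M^2,\qquad g=\delta(M-\beta),\qquad\delta^2=-3,\qquad
\beta^2\le0.
\end{equation}
Now $t=\ee^\xi$. At a resonant pole $M$ has residue $\pm1$ and $J$ has residue
$\delta$. Let $N\ge1$ be the number of these poles on $\Gamma$. With $\tau=\alpha+1/4$,
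$U=J^2$ and $\Pi=M'^2$,
\[
\Phi=U+3M^2-3\beta^2-12\tau-33 .
\]

\paragraph{The expansion at an end.}
At an end where $M=\infty$ we have $L\to\pm1$, and $U$ and $\Pi$ are series in $1/M$.
Put $Q=U_M/(M(M-\beta))$. Equations (\ref{e3}) and (\ref{e4}) give
\begin{equation}\label{rec}
U=-\tfrac34M^4+\beta M^3+\alpha M^2+\tfrac14(M\Pi_M-\Pi),\qquad
J\,\dd\xi=-\frac{Q\,\dd M}{2\delta},\qquad \Pi=-\frac{12U}{Q^2}.
\end{equation}
Since $\Pi\sim M^2$, the first relation shows that
$U=-\frac34M^4+\beta M^3+\tau M^2+\sum_{j\ge0}U_jM^{-j}$, where $U_j$ is $-(j+1)/4$
times the coefficient of $M^{-j}$ in $\Pi$. Therefore
\begin{gather*}
Q=-3M+\frac{2\tau}{M-\beta}-\frac{U_1}{M^4}-\frac{\beta U_1+2U_2}{M^5}+\dots,\\
\frac{9M^2}{Q^2}=1+\frac{4\tau}3\Bigl(\frac1{M^2}+\frac\beta{M^3}
+\frac{\beta^2+\tau}{M^4}+\frac{\beta^3+2\tau\beta}{M^5}\Bigr)-\frac{2U_1}{3M^5}+\dots .
\end{gather*}
The last relation in (\ref{rec}) now gives $\Pi=M^2-\frac43\beta M+O(1/M)$ and,
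successively,
\begin{equation}\label{Uj}
U_0=0,\qquad U_1=\tfrac29\tau\beta,\qquad U_2=\tfrac13\tau(\beta^2+\tau),\qquad
U_3=\tfrac49\tau\beta(\beta^2+2\tau+1).
\end{equation}
The residue of $J\,\dd\xi$ at such an end is $\tau/\delta=-\tau\delta/3$.

\paragraph{$M$ is infinite at both ends.}
Suppose instead that $M$ has a finite value $M_0$ at $t=0$. Conjugation cannot
interchange the ends, so $k$ is real and the original $s$ is purely imaginary.
Conjugate poles then have opposite residues, and the residues of $M\,\dd\xi$ at the
resonant poles cancel. At $t=\infty$ we have $M'=M-\frac23\beta+O(1/M)$, so the residue
there is $-\frac23\beta$. The residue theorem gives $M_0=\frac23\beta$.

On the other hand $J'=0$ at $t=0$, so $M_0(M_0-\beta)=0$ by (\ref{e4}). Hence
$\beta=M_0=0$. At $t=0$ the value of $L$ is then a positive integer $j$. Equation
(\ref{e1}) shows that $\psi$ is finite there, and (\ref{e2}) shows that it vanishes.
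Then (\ref{e1}) gives $\alpha=-j^2/4$, so $\tau\le0$. But the residue theorem for
$J\,\dd\xi$ gives $\tau=3N>0$, a contradiction.

\paragraph{The number of poles.}
With $M=\infty$ at both ends, the residue theorem for $J\,\dd\xi$ gives $\tau=3N/2>0$.
Consider the differentials $\Phi J\,\dd\xi$ and $\Phi\,\dd\Phi/M$. They are holomorphic
at the resonant poles, because $\Phi$ vanishes there. They are also holomorphic at the
zeros of $M$, because $\Phi'=-2\delta M\bigl((M-\beta)J+\delta M'\bigr)$. By (\ref{rec})
each of them has the same expansion in $M$ at the two ends. So each has zero residue
at either end.

If $\beta=0$, the coefficient of $1/M$ in $\Phi Q$ is
\[
-\tfrac32U_2-2\tau(12\tau+33)=-\tfrac12\tau(49\tau+132)\ne0.
\]
Hence $\beta\ne0$. The constant term of $\Phi\Phi_M$ is
\[
-\tfrac34U_3+\beta U_2+(\tau+3)U_1=\tfrac19\tau\beta(3-\tau).
\]
Therefore $\tau=3$, $\alpha=11/4$ and $N=2$.

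\paragraph{The form of the solution.}
The two ends have opposite $\lambda$, so the expansions of $M'$ and $J$ at them differ
only in sign. A polynomial relation between $M,M',J$ holds on $\Gamma$ as soon as it
holds at one end. Thus $(M,M',J)\mapsto(M,-M',-J)$ defines an involution of $\Gamma$
that interchanges the ends. It is a reflection $t\mapsto\mathrm{const}/t$, and it
interchanges the two simple resonant poles.

On the quotient sphere take a coordinate $Z$ that is infinite at the ends, vanishes at
the resonant poles, and satisfies $M\sim Z$ at infinity. It is a linear combination of
$t$, $1$ and $1/t$. The function $J/Z'$ is invariant under the involution and has
poles, which are simple, only at $Z=0$ and $Z=\infty$. Hence
\[
M=Z+b+\frac\rho Z,\qquad Z'^2=Z^2+2\sigma Z+\rho^2,\qquad
J=-\frac\delta2\,Z'\Bigl(Z+A+\frac BZ\Bigr),\qquad\rho\ne0.
\]
The constant term $\rho^2$ expresses that $M$ has residues $\pm1$. The factor
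$-\delta/2$ is the value of $\lambda$ at $t=\infty$.

Equation (\ref{e4}) is equivalent to
\[
3\sigma+A=4b-2\beta,\qquad \rho^2+\sigma A=2b(b-\beta)+4\rho,\qquad
\sigma=\rho(2b-\beta),\qquad B=-2.
\]
The defect $\Delta=4(G+M^2f-J^2)$ of (\ref{e3}) is a Laurent polynomial in $Z$ with
exponents from $-4$ to $4$. Its coefficient of $Z^3$ is $6(A+\sigma)+4\beta-12b$.
Setting it to zero, we obtain
\begin{equation}\label{c12}
A=b,\qquad\sigma=b-\tfrac23\beta=\rho(2b-\beta),\qquad
\rho^2-4\rho=b^2-\tfrac43\beta b .
\end{equation}
To compute the other coefficients we use
\begin{align*}
4G&=Z^2+2bZ+6\rho+2b\sigma-\rho^2+\frac{12\rho\sigma+2b\rho}Z
+\frac{6\rho^3+6b\rho\sigma+\rho^2}{Z^2}+\frac{4\rho^2(b\rho+\sigma)}{Z^3}
+\frac{3\rho^4}{Z^4},\\
\Delta&=4G+11M^2+4\beta M^3-3M^4+3(Z^2+2\sigma Z+\rho^2)(Z+b-2/Z)^2 .
\end{align*}
Under (\ref{c12}) this reduces to
\[
\Delta=12\bigl(b+\rho(\beta-b)-2\sigma\bigr)Z+\Delta_0
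+\frac{12\rho\bigl(6b-2\beta-2b\rho-b(b^2-\beta b)\bigr)}Z
+\frac{6\rho^2(4-\rho-b^2+\beta b)}{Z^2},
\]
where $\Delta_0$ is the constant term. The last two terms vanish exactly when
$b^2-\beta b=4-\rho$ and $\beta=b(1-\rho/2)$. In particular $b\ne0$. These two
conditions and (\ref{c12}) are together equivalent to $A=b$ and
\begin{equation}\label{sol}
3\rho^2+4\rho-2=0,\qquad b^2=12\rho+14,\qquad\beta=b\Bigl(1-\frac\rho2\Bigr),\qquad
\sigma=\frac{b(1+\rho)}3 .
\end{equation}
The coefficient of $Z$ becomes $2b(2-4\rho-3\rho^2)=0$. The constant term becomes
\begin{align*}
\Delta_0&=12+28\rho-31\rho^2+b^2\bigl(\tfrac{11}3-\tfrac{58}3\rho-9\rho^2\bigr)
+b^4(1-2\rho)\\
&=\tfrac{26}3(8\rho-1)+\tfrac{13}3b^2(2\rho-1)=0,
\end{align*}
where we used $b^2(1-2\rho)=16\rho-2$. So (\ref{sol}) does give a solution.

The condition $\beta^2\le0$ selects the root $\rho=-\rho_0$, for which $b^2=-b_0^2$.
Conjugation fixes $Z=0$ and $Z=\infty$ and changes the sign of $M$, so $Z$ is purely
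imaginary on the image of $I$. Put $Z=\pm\ii X$ and $b=\pm\ii b_0$ with the same sign,
and return to the original variables. This gives family V with $\Omega=k^2$. The
computation of $\Delta$ also proves the converse statement for this family.
Theorem~\ref{main} is proved.\qed

\section{Elliptic and bounded waves}

\begin{corollary}\label{ell}
Assume (\ref{H}). For $n\le2$, a wave with nondegenerate elliptic $M$ exists only if
$\kappa=0$ and $g=0$. For $n\ge3$, the waves with nondegenerate elliptic $M$ are exactly
\[
\kappa=0,\qquad M'^2=R(M),\qquad\phi=\Theta(M),
\]
where $R$ is a squarefree real polynomial of degree $3$ or $4$ with $R(0)=0$, and
$\Theta$ is a nonconstant real polynomial. Here $n=2\deg\Theta+\deg R-2$. For every
$n\ge3$ there are such waves that are smooth and bounded on the real line.
\end{corollary}

\begin{proof}
Families I, IV and V are not elliptic. The function (\ref{expell}) has no poles in some
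half-plane, so it is not elliptic either. In family II an elliptic $M$ requires
$\deg R\ge3$. Then $D$ is constant and can be taken to be $1$, and $\Psi=\Theta_M$. If
$\Psi=0$, then $g=0$ and $n\le2$. Otherwise $n=2\deg\Psi+\deg R\ge3$ and
$\deg g=\deg\Psi+\deg R-1<n$.

For a bounded wave, take $R$ positive between $0$ and its smallest positive root. The
equation $u'^2=R(u^2)/(4u^2)$ has a polynomial right-hand side and a smooth nonconstant
periodic solution $u$. Then $a=u\,\ee^{\ii\Theta(u^2)}$ is the required wave.
\end{proof}

For example, $a=\operatorname{cn}(\xi,k)\exp\bigl(\ii\chi\operatorname{cn}^2(\xi,k)\bigr)$
solves the equation with $\kappa=0$ and
\begin{align*}
f&=1-2k^2+2k^2M+4\chi^2M(1-M)(1-k^2+k^2M),\\
g&=-\chi\bigl(6(1-k^2)+8(2k^2-1)M-10k^2M^2\bigr).
\end{align*}
This equation is septic for $\chi k\ne0$. At $k=0$ we recover (\ref{example}).

The septic equation also has a bounded wave with $\kappa\ne0$ in family IV. When $X$ runs
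between $0$ and $-q_1/q_2$, it connects plane waves of intensities $\mu$ and
$\mu(1+q_1^2/q_2^2)$.

\begin{corollary}\label{quint}
Let $r/p$ be real and nonzero in (\ref{cgl5}), and let $g\ne0$. The meromorphic waves are
exactly the following:
\begin{enumerate}
\item[(a)] $M'=M(l_0+l_1M)$ with $l_1\ne0$ and constant $\psi\ne0$;
\item[(b)] $M'=l_0M$, with $\psi$ a polynomial of degree one in $M$;
\item[(c)] $\kappa=0$, $M'^2=M(c_1+c_2M)$ and $\phi=\chi M+\mathrm{const}$, with
$c_1c_2\chi\ne0$;
\item[(d)] family {\rm V}.
\end{enumerate}
The only ones bounded on the real line are the fronts in (a) and the periodic waves in
(c) with $c_2<0<c_1$. Up to scaling, the latter are the waves of (\ref{example}).
\end{corollary}

\begin{proof}
Families III and IV are excluded, and $\Psi\ne0$ in I and II. In family I with $l_1\ne0$
we have $\deg g=\deg\Psi+1$, which gives (a). With $l_1=0$ we have $n=2\deg\Psi$, which
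gives (b).

In family II, $\deg g=\deg\Psi+\deg D+\deg R-1\le1$. If $\deg R=1$, then $\deg f$ is $3$
or at most $1$. Hence $\deg R=2$, and $\Psi$ and $D$ are constant. This is (c).

In family V the quadratic polynomial in $X$ has roots of opposite signs. If $\Omega<0$,
then $X$ passes through $0$ and $M$ has real poles. If $\Omega>0$, then $M$ has no real
poles but grows exponentially in both directions. Boundedness in (a)--(c) is decided by
the elementary first order equations.
\end{proof}

\section{Comparison with earlier results}

The papers \cite{Vernov,CN1,CN2,CMNW1,CMNW2} treat $n\le2$ with a nonreal leading ratio.
Theorem~\ref{main} treats the complementary values of the coefficients, as well as all
higher degrees with a real ratio. The answers differ in kind. For a nonreal ratio every
meromorphic wave lies in $W$ \cite{CN2} and every elliptic wave is unbounded
\cite{CMNW2}. For a real ratio, (\ref{expell}) gives waves outside $W$, and
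Theorem~\ref{main} shows that there are no others. Bounded periodic waves with $g\ne0$
exist for each $n\ge2$.

Some members of the list are known. Family I with $\deg\Psi\le1$ is the front ansatz of
van Saarloos and Hohenberg \cite{vSH}. Family III is classical for $\kappa=0$, and
(\ref{expell}) is a substitution of the type used by Ablowitz and Zeppetella \cite{AZ}.
Kinks and elliptic waves with a linear phase for the CGLE3 with real $q/p$ are listed by
Kruglov and Triki \cite{KT}.

We do not know an earlier source for family II with $\Psi\ne0$, for family IV with
$(q_0,q_2)\ne(0,0)$, or for family V. Family II can be reached by a simple ansatz, so
particular members may have been noticed before. Our main claim is that the list is
complete, and an ansatz cannot establish that.

The residue computations of Section~\ref{sporadic} follow Hone \cite{Hone} and Vernov
\cite{Vernov} in adding the contributions of all singular points. The difference is that
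the number of poles is not bounded in advance by the number of Laurent series. The factor
$\Phi$ removes the arbitrary coefficients, and the residues at the ends then force $N=2$.

\section{Conclusions}

We have found all travelling waves with meromorphic intensity for the complex
Ginzburg--Landau equation with a polynomial nonlinearity whose leading coefficient is a
real multiple of the dispersion coefficient. For the cubic and quintic equations this
removes the restriction on the coefficients under which the earlier classification was
obtained.

The proof needs neither a dominant term nor a finite set of Laurent series. It uses only
a finite number of formal branches at infinity and one nonzero function that vanishes at
all resonant poles, so it may be useful for other equations with resonances. The
stability of the bounded waves, and waves with multivalued intensity, are not considered
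here.

\end{document}
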